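\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\pr}{\operatorname{Pr}}

\title[Discretely untouchable points of least character]{Walks on ordinals yield discretely untouchable points of the least possible character}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Juh\'asz and Shelah constructed $\kappa$-bounded regular spaces with a
non-isolated point that is not an accumulation point of any discrete
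subset, and observed that such a point has character at least
$\kappa^{++}$. We show in ZFC that this bound is attained for every
infinite cardinal $\kappa$. The case $\kappa=\omega$ solves their first
problem. We also show that the least cardinality of a countably compact
regular space with such a point is $\mathfrak c$ if CH fails, and
$\omega_2$ if $\diamondsuit$ holds. The construction replaces strong
colorings by a partially coherent sequence of sets, obtained from walks
on $\kappa^{++}$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A point of a topological space is called \emph{discretely touchable} if
it is an accumulation point of a discrete subset. In a compact Hausdorff
space all non-isolated points have this property. Juh\'asz and Shelah
\cite{JS} proved that compactness cannot be weakened here to
\emph{$\kappa$-boundedness}, the requirement that sets of size at most
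$\kappa$ have compact closure. For each infinite $\kappa$ they found a
dense $\kappa$-bounded subspace of a Cantor cube with a discretely
untouchable point of character $(2^\kappa)^{++}+\omega_4$. They also gave
the following lower bound. It applies to $\kappa$-bounded spaces, since
these are \emph{initially $\kappa$-compact}: their open covers of size at
most $\kappa$ have finite subcovers.

\begin{proposition}[{\cite[Proposition 1.4]{JS}}]\label{pr:lower}
A discretely untouchable non-isolated point $p$ of an initially
$\kappa$-compact regular space $X$ satisfies
$\kappa<\psi(p,X)<\chi(p,X)$, and so $\chi(p,X)\ge\kappa^{++}$.
\end{proposition}

Problem 1 of \cite{JS} asks whether character $\omega_2$ or $\omega_3$
can occur in a countably compact or $\omega$-bounded regular space,
either consistently or in ZFC. Problem 2 asks whether there can be
examples of cardinality $\omega_1$, $\omega_2$ or $\omega_3$.

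Progress on the first problem has come from better coloring theorems.
Shelah \cite[\S1]{Sh1027} showed that, for a successor cardinal
$\lambda>\kappa^+$, an example of weight $\lambda$ can be derived from
the coloring principle $\pr_1(\lambda,\lambda,\lambda,\kappa^+)$, and even
from an asymmetric weakening of it. He thus reached character
$\kappa^{+++}$ in ZFC; for the colorings involved see also \cite{Sh572}
and \cite{Ri}. At $\lambda=\kappa^{++}$ the principle is known under each
of three additional hypotheses: the stick principle at $\lambda$
\cite{RZ1}, the existence of a non-reflecting stationary subset of
$\lambda$ consisting of ordinals of cofinality at most $\kappa$
\cite{Sh1163}, and $\square(\lambda)$ \cite{RZ2}. So character
$\kappa^{++}$ was known to be consistent. Whether
$\pr_1(\omega_2,\omega_2,\omega_2,\omega_1)$ is a theorem of ZFC is a
question of Shelah which, as far as we know, is still open.

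The purpose of this note is to attain the bound of Proposition
\ref{pr:lower} with no additional hypothesis. \emph{For every infinite
cardinal $\kappa$, regular or singular, there is in ZFC a dense
$\kappa$-bounded subspace of $2^{\kappa^{++}}$ with a discretely
untouchable non-isolated point of character $\kappa^{++}$.} This is
Corollary \ref{co:main} below. We do not settle Shelah's coloring
question, but show that the topological problem can be solved without
it. In Section \ref{small} we turn to the second problem. There we
determine which cardinals $\ge\omega_2$ are sizes of countably compact
examples, and rule out size $\omega_1$ under $\diamondsuit$. The case of
size $\omega_1$ remains open when CH holds and $\diamondsuit$ fails.

All spaces are assumed to be Hausdorff, and $\subs$ denotes non-strict
inclusion. We identify the power set of a set $H$ with the Cantor cube
$2^H$. As in \cite{JS}, we shall use that the isolated points of a right
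separated (that is, scattered) space are dense in it. Consequently a
discretely untouchable point is not an accumulation point of any right
separated set.

\bigskip

\section{Main results}\label{main}

Throughout this section $\kappa$ is an infinite cardinal,
$\lambda=\kappa^{++}$, and
$$S=\{\delta<\lambda:\cf(\delta)=\kappa^+\}.$$
We fix two disjoint stationary sets $H,J\subs S$. Our space will lie in
$2^H$, while $J$ has an auxiliary role. We say that two sets of ordinals
\emph{agree on a tail of} $\delta$ if for some $\sigma<\delta$ they have
the same intersection with the interval $(\sigma,\delta)$. The following
object takes the place of a strong coloring.

\begin{definition}\label{df:good}
A sequence $\langle K_\beta:\beta\in H\rangle$ with
$K_\beta\subs H\cap\beta$ is \emph{good} if it satisfies the following
two conditions.
\begin{enumerate}[(A)]
\item If $\delta\in K_\beta$, then $K_\beta$ and $K_\delta$ agree on a
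tail of $\delta$.
\item If $T\subs H$ is unbounded in $\lambda$ and
$v_\alpha\subs u_\alpha\in[H\setm\alpha]^{<\omega}$ for $\alpha\in T$,
then there are $\alpha<\beta$ in $T$ such that $u_\alpha\subs\beta$ and
$K_\beta\cap u_\alpha=v_\alpha$.
\end{enumerate}
\end{definition}

In \cite{JS} and \cite{Sh1027} the coloring must make $\kappa$ many
points follow a prescribed finite pattern simultaneously, so that their
limit points follow it too. Condition (B) asks this of a single point.
Limit points are handled by (A): any limit of $\kappa$ many $K_\beta$'s
\emph{that contains $\delta$} looks like $K_\delta$ just below $\delta$.
Nothing is required of the limits that omit $\delta$. This will suffice,
because a set accumulating to the point $H$ of $2^H$ must have, for each
$\delta\in H$, a member containing $\delta$.

To construct a good sequence we use Todorcevic's walks on ordinals
\cite{To}. Let $C_{\beta+1}=\{\beta\}$, and for limit $\beta<\lambda$ let
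$C_\beta$ be a club in $\beta$ of order type $\cf(\beta)$. For
$\zeta<\beta<\lambda$ the \emph{walk from $\beta$ to $\zeta$} is the
sequence $\beta=\beta_0>\beta_1>\dots>\beta_n=\zeta$ given by
$\beta_{k+1}=\min(C_{\beta_k}\setm\zeta)$. Put
$$\rho_0(\zeta,\beta)=\langle\otp(C_{\beta_k}\cap\zeta):k<n\rangle ,$$
and let $\rho_1(\zeta,\beta)$ be the largest term of this sequence. All
its terms are smaller than $\kappa^+$. We need three standard facts.

\begin{enumerate}[(W1)]
\item If $0<k\le n$, then the walk from $\beta$ to $\beta_k$ is
$\beta_0,\dots,\beta_k$, and
$\rho_0(\beta_k,\beta)=\rho_0(\zeta,\beta)\upharpoonright k$.
\item The map $\zeta\mapsto\rho_0(\zeta,\beta)$ is one-to-one. Hence
$|\{\zeta<\beta:\rho_1(\zeta,\beta)\le\nu\}|\le\kappa$ for each
$\nu<\kappa^+$.
\item If $\delta\in S$ and $\delta<\beta<\lambda$, then there is an
ordinal $\Lambda(\delta,\beta)<\delta$ with the following property.
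Whenever $\Lambda(\delta,\beta)<\zeta<\delta$, the walk from $\beta$ to
$\zeta$ is the walk from $\beta$ to $\delta$ followed by the walk from
$\delta$ to $\zeta$, and
$$\rho_0(\zeta,\beta)=\rho_0(\delta,\beta)^\frown\rho_0(\zeta,\delta),
\qquad \otp(C_\delta\cap\zeta)>\rho_1(\delta,\beta).$$
In particular,
$\rho_1(\zeta,\beta)=\rho_1(\zeta,\delta)>\rho_1(\delta,\beta)$.
\end{enumerate}

Indeed, (W1) holds because $C_{\beta_j}\cap[\zeta,\beta_k)=\emptyset$ for
$j<k$, and (W2) because $\beta_{k+1}$ is determined by $\beta_k$ and
$\otp(C_{\beta_k}\cap\zeta)$. For (W3), note that if $\gamma>\delta$ then
$C_\gamma\cap\delta$ has size at most $\kappa$, so it is bounded in
$\delta$. Take $\Lambda(\delta,\beta)<\delta$ above these sets for the
finitely many $\gamma>\delta$ on the walk from $\beta$ to $\delta$, and
above the $\rho_1(\delta,\beta)$th element of $C_\delta$.

For $T\subs\lambda$ and $\delta<\lambda$ we write
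$$M(T,\delta)=\{\rho_1(\delta,\beta):\beta\in T,\ \beta>\delta\}
\subs\kappa^+ .$$
The next two lemmas adapt an idea from \cite{Sh1163} and \cite{RZ2}: the
sets of attainable maxima generate a $\kappa^+$-complete filter, which
can be split by an Ulam matrix. In our setting the splitting is allowed
to depend on $\delta$.

\begin{lemma}\label{lm:merge}
Let $\mathcal T$ be a non-empty family of at most $\kappa$ unbounded
subsets of $\lambda$, and let $A\subs\lambda$ be unbounded. Then there is
$\delta\in A$ for which $\bigcap\{M(T,\delta):T\in\mathcal T\}$ is
unbounded in $\kappa^+$.
\end{lemma}

\begin{proof}
For $\gamma\in S$ and $T\in\mathcal T$ pick $\beta(\gamma,T)\in T$ above
$\gamma$. Since $\cf(\gamma)>\kappa$, we have
$\sup_{T\in\mathcal T}\Lambda(\gamma,\beta(\gamma,T))<\gamma$. By Fodor's
lemma this supremum has a constant value $\sigma$ on a stationary set
$S'\subs S$. If $\sigma<\delta<\gamma\in S'$, then (W3) gives
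$\rho_1(\delta,\beta(\gamma,T))=\rho_1(\delta,\gamma)$. Thus
$M(S',\delta)\subs M(T,\delta)$ for all $\delta>\sigma$ and
$T\in\mathcal T$.

Suppose that $M(S',\delta)$ is bounded in $\kappa^+$ for every
$\delta\in A$ above $\sigma$. Then a single $\nu<\kappa^+$ bounds
$M(S',\delta)$ for $\lambda$ many $\delta$. Any $\gamma\in S'$ lying
above $\kappa^+$ many of these $\delta$'s contradicts (W2).
\end{proof}

For the rest of this section we fix one-to-one maps
$e_\nu:\nu\to\kappa$ for $\nu<\kappa^+$.

\begin{lemma}\label{lm:label}
There are functions $f_\delta:\kappa^+\to\kappa$, $\delta\in J$, with the
following property. For every unbounded $T\subs\lambda$, every club
$E\subs\lambda$ and every map $t:J\to\kappa$ there is $\delta\in J\cap E$
such that
$$\{\mu\in M(T,\delta):f_\delta(\mu)=t(\delta)\}$$
is unbounded in $\kappa^+$.
\end{lemma}

\begin{proof}
Consider the Ulam matrix
$$B(k,j)=\{\nu:j<\nu<\kappa^+,\ e_\nu(j)=k\}\qquad
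(k<\kappa,\ j<\kappa^+).$$
For fixed $k$ the sets $B(k,j)$ are pairwise disjoint, and for fixed $j$
they cover $\kappa^+\setm(j+1)$.

Suppose that the lemma fails, and fix $k<\kappa$. By recursion on
$\xi<\kappa^+$ we define an unbounded set $T^k_\xi\subs\lambda$, a club
$E^k_\xi\subs\lambda$ and ordinals $j^k_\xi(\delta)<\kappa^+$ for
$\delta\in J$. At stage $\xi$, let
$\langle i(\delta,\tau):\tau<\kappa\rangle$ be the increasing enumeration
of the first $\kappa$ elements of
$\kappa^+\setm\{j^k_\eta(\delta):\eta<\xi\}$. Choose
$f_\delta:\kappa^+\to\kappa$ so that it takes the value $\tau$ on
$B(k,i(\delta,\tau))$ for each $\tau<\kappa$. Let $T^k_\xi$, $E^k_\xi$
and $t$ witness that these functions do not have the required property,
and put $j^k_\xi(\delta)=i(\delta,t(\delta))$. Then
\begin{equation}\label{eq:small}
M(T^k_\xi,\delta)\cap B(k,j^k_\xi(\delta))\text{ is bounded in }\kappa^+
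\text{ for all }\delta\in J\cap E^k_\xi .
\end{equation}

We claim that for each $\delta\in J$ the set
$$R^k(\delta)=\kappa^+\setm\{j^k_\xi(\delta):\xi<\kappa^+\}$$
has size less than $\kappa$. Otherwise there is $\sigma<\kappa^+$ with
$|R^k(\delta)\cap\sigma|=\kappa$. Then at every stage all the ordinals
$i(\delta,\tau)$ are below $\sigma$. This is impossible, as the
$\kappa^+$ ordinals $j^k_\xi(\delta)$ are distinct.

Having done this for all $k<\kappa$, we may pick for each $\delta\in J$
an ordinal $j(\delta)\in\kappa^+\setm\bigcup_{k<\kappa}R^k(\delta)$.
There is $\xi(\delta)<\kappa^+$ such that for every $k<\kappa$ we have
$j(\delta)=j^k_\xi(\delta)$ for some $\xi<\xi(\delta)$. The set
$E=\bigcap\{E^k_\xi:k<\kappa,\ \xi<\kappa^+\}$ is a club in $\lambda$. If
$\delta\in J\cap E$, then by \eqref{eq:small} the set
$$\bigcap\{M(T^k_\xi,\delta):k<\kappa,\ \xi<\xi(\delta)\}$$
has bounded intersection with $B(k,j(\delta))$ for every $k<\kappa$.
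Hence it is bounded in $\kappa^+$. But $\xi(\delta)$ has a constant value
$\xi^*$ on an unbounded set $A\subs J\cap E$. This contradicts Lemma
\ref{lm:merge} for the family $\{T^k_\xi:k<\kappa,\ \xi<\xi^*\}$.
\end{proof}

We can now construct a good sequence. Two devices in the proof come from
Shelah's coloring theorems (see \cite[Chapter III, \S4]{Shg} and
\cite{Sh572}): the outcome is decided at a point of the walk where some
label is maximal, and a single color is made to code a finite pattern.
The additional feature is that the members of $K_\beta$ met along the
walk may cancel everything that precedes them. This is what gives (A).

\begin{theorem}\label{tm:good}
There is a good sequence.
\end{theorem}

\begin{proof}
Fix functions $f_\delta$ as in Lemma \ref{lm:label}. Let $Q$ be the set
of finite sequences of ordinals below $\kappa^+$. As $|Q|\le2^\kappa$,
the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{En} gives a
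dense set $\{P_\tau:\tau<\kappa\}$ in $2^Q$. So whenever
$w'\subs w\in[Q]^{<\omega}$, there is $\tau<\kappa$ with
$P_\tau\cap w=w'$.

Let $\zeta<\beta<\lambda$. An ordinal $\gamma$ on the walk from $\beta$
to $\zeta$, with $\zeta<\gamma<\beta$, is called a \emph{peak} of
$(\zeta,\beta)$ if
$$\mu=\rho_1(\gamma,\beta)<\otp(C_\gamma\cap\zeta)=\nu .$$
The \emph{rank} of this peak is $e_\nu(\mu)<\kappa$. If $\gamma\in J$,
then its \emph{test} is the set $P_{f_\gamma(\mu)}$. From (W1) and (W3)
we obtain the following description.

\begin{itemize}
\item[$(*)$] Let $\delta\in S$ and
$\Lambda(\delta,\beta)<\zeta<\delta<\beta$. Then the peaks of
$(\zeta,\beta)$ are the peaks of $(\delta,\beta)$, the ordinal $\delta$
itself, and the peaks of $(\zeta,\delta)$. Those of the first and the
third kind keep their ranks and tests.
\end{itemize}

For the third kind we used that (W3) applies to every
$\gamma\in(\zeta,\delta)$ and gives
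$\rho_1(\gamma,\beta)=\rho_1(\gamma,\delta)$.

Given $\beta\in H$ and $\zeta<\beta$, we decide whether
$\zeta\in K_\beta$ by recursion on the length of the walk from $\beta$ to
$\zeta$. By (W1), membership in $K_\beta$ has already been decided for
all peaks of $(\zeta,\beta)$. Call a peak $\gamma$ of $(\zeta,\beta)$
\emph{active} if $\gamma\in J$ and no peak $\gamma'<\gamma$ of
$(\zeta,\beta)$ belongs to $K_\beta$. If there are active peaks, the
\emph{leader} of $(\zeta,\beta)$ is the active peak of largest rank; in
case of a tie we take the largest such ordinal. We put $\zeta$ into
$K_\beta$ if and only if
\begin{center}
$\zeta\in H$, the pair $(\zeta,\beta)$ has a leader $\gamma$, and
$\rho_0(\zeta,\gamma)$ belongs to the test of $\gamma$.
\end{center}

\smallskip

To verify (A), let $\delta\in K_\beta$. We show that
$$\zeta\in K_\beta\iff\zeta\in K_\delta\qquad
\text{for }\Lambda(\delta,\beta)<\zeta<\delta ,$$
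by induction on the length of the walk from $\delta$ to $\zeta$. By
$(*)$, $\delta$ is a peak of $(\zeta,\beta)$. It belongs to $K_\beta$,
hence to $H$, and so not to $J$. Therefore all active peaks of
$(\zeta,\beta)$ are below $\delta$. The peaks of $(\zeta,\beta)$ below
$\delta$ are exactly the peaks of $(\zeta,\delta)$, and by the inductive
hypothesis such a peak is in $K_\beta$ if and only if it is in
$K_\delta$. So $(\zeta,\beta)$ and $(\zeta,\delta)$ have the same active
peaks, with the same ranks and tests. The equivalence follows.

\smallskip

To verify (B), let $T$ and the sets $v_\alpha\subs u_\alpha$ be given.
Passing to an unbounded subset of $T$, we may assume that there is
$\nu_0<\kappa^+$ such that
\begin{equation}\label{eq:nu}
\otp(C_\gamma\cap\zeta)\le\nu_0\quad\text{whenever }\alpha\in T,\
\zeta,\gamma\in u_\alpha\text{ and }\zeta<\gamma .
\end{equation}
Let $E$ be the club of those limit $\delta<\lambda$ for which
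$T\cap\delta$ is unbounded in $\delta$ and $u_\alpha\subs\delta$ for all
$\alpha\in T\cap\delta$.

For $\delta\in J\cap E$ and $\alpha\in T\cap\delta$, let
$W(\alpha,\delta)$ be the set of all ordinals other than $\delta$ that
occur on the walks from $\delta$ to the members of $u_\alpha$. It is
finite, and $u_\alpha\subs W(\alpha,\delta)\subs[\alpha,\delta)$. By (W2)
and the choice of the sets $P_\tau$, there is $\tau<\kappa$ such that
\begin{equation}\label{eq:test}
\rho_0(\gamma,\delta)\in P_\tau\iff\gamma\in v_\alpha\qquad
\text{for all }\gamma\in W(\alpha,\delta).
\end{equation}
Since $\cf(\delta)=\kappa^+$, a single value $\tau=t(\delta)$ satisfies
\eqref{eq:test} for unboundedly many $\alpha\in T\cap\delta$. Extend $t$
to $J$ arbitrarily. By Lemma \ref{lm:label} we may fix
$\delta\in J\cap E$ for which
$$M=\{\mu\in M(T,\delta):f_\delta(\mu)=t(\delta)\}$$
has size $\kappa^+$. For $\mu\in M$ choose $\beta_\mu\in T$ above
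$\delta$ with $\rho_1(\delta,\beta_\mu)=\mu$.

Each pair $(\delta,\beta_\mu)$ has only finitely many peaks. Hence there
are $\pi_0<\kappa$ and a set $N\subs M\setm\nu_0$ of size $\kappa$ such
that, for $\mu\in N$, all peaks of $(\delta,\beta_\mu)$ have rank at most
$\pi_0$. Using $\cf(\delta)>\kappa$ again, choose $\alpha\in T\cap\delta$
so that \eqref{eq:test} holds with $\tau=t(\delta)$ and
$$\alpha>\Lambda(\delta,\beta_\mu)\quad\text{for all }\mu\in N .$$
Write $W=W(\alpha,\delta)$. Let $\pi<\kappa$ be at least $\pi_0$ and at
least the rank of every peak of every pair $(\gamma,\delta)$ with
$\gamma\in W$.

For $\gamma\in W$ put $\nu(\gamma)=\otp(C_\delta\cap\gamma)$. By (W3) we
have $N\subs\nu(\gamma)$. As $e_{\nu(\gamma)}$ is one-to-one, fewer than
$\kappa$ elements $\mu\in N$ satisfy $e_{\nu(\gamma)}(\mu)\le\pi$. Since
$W$ is finite, we can therefore fix $\mu\in N$ with
$$e_{\nu(\gamma)}(\mu)>\pi\quad\text{for all }\gamma\in W .$$
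Let $\beta=\beta_\mu$. By $(*)$, for every $\gamma\in W$ the ordinal
$\delta$ is a peak of $(\gamma,\beta)$, its rank is strictly larger than
that of any other peak, and its test is $P_{t(\delta)}$.

We claim that a point $\gamma\in W$ is in $K_\beta$ if and only if it is
in $v_\alpha$. We argue by induction on the length of the walk from
$\delta$ to $\gamma$. Choose $\zeta\in u_\alpha$ such that $\gamma$ lies
on the walk from $\delta$ to $\zeta$. Suppose that some peak
$\gamma'<\delta$ of $(\gamma,\beta)$ belongs to $K_\beta$. By (W1),
$\gamma'$ precedes $\gamma$ on the walk from $\delta$ to $\zeta$. So
$\gamma'\in W$, and the inductive hypothesis gives
$\gamma'\in v_\alpha\subs u_\alpha$. Now (W1), \eqref{eq:nu} and (W3)
yield
$$\otp(C_{\gamma'}\cap\gamma)=\otp(C_{\gamma'}\cap\zeta)\le\nu_0\le\mu
=\rho_1(\delta,\beta)<\rho_1(\gamma',\beta),$$
contradicting that $\gamma'$ is a peak of $(\gamma,\beta)$. Thus $\delta$
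is active, and so it is the leader of $(\gamma,\beta)$. Consequently
$\gamma\in K_\beta$ if and only if $\gamma\in H$ and
$\rho_0(\gamma,\delta)\in P_{t(\delta)}$. By \eqref{eq:test} and
$v_\alpha\subs H$, this is equivalent to $\gamma\in v_\alpha$.

So $\alpha<\beta$ are in $T$, $u_\alpha\subs\delta\subs\beta$ and
$K_\beta\cap u_\alpha=v_\alpha$, as (B) requires.
\end{proof}

Fix a good sequence $\langle K_\beta:\beta\in H\rangle$. We define
$Y\subs2^H$ to be the set of all $x\subs H$ such that $x$ is bounded in
$\lambda$ and
$$\text{for every }\delta\in x,\text{ the sets }x\text{ and }K_\delta
\text{ agree on a tail of }\delta .$$

\begin{lemma}\label{lm:Y}
The space $Y$ is $\kappa$-bounded and dense in $2^H$, and
$|Y|\le2^{\kappa^+}$.
\end{lemma}

\begin{proof}
Let $A\in[Y]^{\le\kappa}$ and let $z$ be in the closure of $A$ in $2^H$.
Then $z\subs\bigcup A$, so $z$ is bounded in $\lambda$. If $\delta\in z$,
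then $z$ is in the closure of $A'=\{x\in A:\delta\in x\}$. Since
$\cf(\delta)>\kappa$, there is a single $\sigma<\delta$ such that all
members of $A'$ agree with $K_\delta$ on $(\sigma,\delta)$. This is a
closed condition, so $z$ satisfies it as well. Hence $z\in Y$. The
closure of $A$ in $2^H$ is thus a compact subset of $Y$.

Next, let $u$ and $v$ be disjoint finite subsets of $H$. For
$\delta\in u$ choose $\sigma_\delta<\delta$ so that
$(\sigma_\delta,\delta)$ is disjoint from $u\cup v$. The intervals
$(\sigma_\delta,\delta]$ are then pairwise disjoint. The set
$$x=u\cup\bigcup\{K_\delta\cap(\sigma_\delta,\delta):\delta\in u\}$$
includes $u$ and is disjoint from $v$. It satisfies the condition
defining $Y$ at the points of $u$ by construction, and at its other
points by (A). So $Y$ is dense.

Finally, $\lambda$ has only $2^{\kappa^+}$ bounded subsets.
\end{proof}

The next result is our counterpart of \cite[Theorem 2.4]{JS}, and its
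proof follows the same outline. There the supports of a right separated
set are shown to be bounded. Here we settle for less.

\begin{theorem}\label{tm:main}
If $D\subs Y$ is right separated, then $\bigcup D$ is non-stationary in
$\lambda$.
\end{theorem}

\begin{proof}
The sets $\{x:\delta\in x\}$ are open and the isolated points of $D$ are
dense in $D$. So replacing $D$ by its set of isolated points does not
change $\bigcup D$, and we may assume that $D$ is discrete.

Suppose that $\bigcup D$ is stationary. For each $\delta\in\bigcup D$
choose $x_\delta\in D$ with $\delta\in x_\delta$, and a finite set
$a_\delta\subs H$ such that $x_\delta$ is the only $x\in D$ with
$x\cap a_\delta=x_\delta\cap a_\delta$. Choose also
$\sigma_\delta<\delta$ such that $a_\delta\cap\delta\subs\sigma_\delta$
and $x_\delta$ agrees with $K_\delta$ on $(\sigma_\delta,\delta)$. By
Fodor's lemma, and since an ordinal below $\lambda$ has at most
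$\kappa^+$ finite subsets, there are a stationary set $T\subs\bigcup D$,
an ordinal $\sigma$ and finite sets $s\subs r$ such that
$$\sigma_\delta=\sigma,\qquad a_\delta\cap\delta=r,\qquad
x_\delta\cap r=s\qquad\text{for all }\delta\in T .$$
Intersecting $T$ with a club, we may also assume that
$x_\alpha\subs\beta$ whenever $\alpha<\beta$ are in $T$.

Apply (B) to $u_\alpha=a_\alpha\setm\alpha$ and
$v_\alpha=x_\alpha\cap u_\alpha$. We get $\alpha<\beta$ in $T$ with
$u_\alpha\subs\beta$ and $K_\beta\cap u_\alpha=x_\alpha\cap u_\alpha$. As
$u_\alpha\subs(\sigma,\beta)$, it follows that
$x_\beta\cap u_\alpha=x_\alpha\cap u_\alpha$. We also have
$x_\beta\cap r=x_\alpha\cap r$ and $a_\alpha=r\cup u_\alpha$. Thus
$x_\beta\cap a_\alpha=x_\alpha\cap a_\alpha$, and so $x_\beta=x_\alpha$.
This is impossible because $\beta\in x_\beta\setm x_\alpha$.
\end{proof}

\begin{corollary}\label{co:main}
For every infinite cardinal $\kappa$ there is a dense $\kappa$-bounded
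subspace $X$ of the Cantor cube $2^{\kappa^{++}}$, with
$|X|\le2^{\kappa^+}$, that has a discretely untouchable non-isolated
point of character $\kappa^{++}$.
\end{corollary}

\begin{proof}
Let $p$ be any stationary subset of $H$, for instance $H$ itself, and put
$X=Y\cup\{p\}\subs2^H$. By Lemma \ref{lm:Y}, $X$ is dense,
$\kappa$-bounded and of size at most $2^{\kappa^+}$. Since $p\notin Y$
and $Y$ is dense, $p$ is not isolated. If $D\subs Y$ is discrete, then
Theorem \ref{tm:main} provides some $\delta\in p\setm\bigcup D$, and
$\{x:\delta\in x\}$ is a neighbourhood of $p$ that misses $D$. So $p$ is
discretely untouchable. Finally, $\chi(p,X)\le|H|=\kappa^{++}$, and
equality holds by Proposition \ref{pr:lower}.
\end{proof}

Together with Proposition \ref{pr:lower}, this shows that $\kappa^{++}$
is exactly the least character of a discretely untouchable non-isolated
point, both among $\kappa$-bounded and among initially $\kappa$-compact
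regular spaces. For $\kappa=\omega$ we obtain a positive answer to
Problem 1 of \cite{JS} in its strongest form: in ZFC, with character
$\omega_2$, and in an $\omega$-bounded space.

\bigskip

\section{Small examples}\label{small}

We now consider the cardinality of the space. If only initial
$\kappa$-compactness is required, then the closing-off argument indicated
in \cite{JS} reduces the size of our example.

\begin{proposition}\label{pr:size}
For every infinite cardinal $\kappa$ there is an initially
$\kappa$-compact zero-dimensional space of cardinality at most
$2^\kappa\cdot\kappa^{++}$ with a discretely untouchable non-isolated
point of character $\kappa^{++}$.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{main}. Let $Z_0$ be a dense subset
of $Y$ of size $\lambda$. For $\xi<\kappa^+$, obtain $Z_{\xi+1}$ from
$Z_\xi$ by adding a complete accumulation point in $Y$ of each infinite
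set $A\in[Z_\xi]^{\le\kappa}$. Such a point exists because $A$ has
compact closure in $Y$. Take unions at limit stages. Then
$Z=\bigcup_{\xi<\kappa^+}Z_\xi$ has size at most
$\lambda^\kappa=2^\kappa\cdot\kappa^{++}$. Every infinite subset of $Z$
of size at most $\kappa$ has a complete accumulation point in $Z$, so $Z$
is initially $\kappa$-compact. As $Z$ is dense in $Y$, the space
$Z\cup\{p\}$ is as required.
\end{proof}

The next theorem shows that, under $\diamondsuit(\kappa^+)$, the lower
bound $\kappa^{++}$ applies to the cardinality of the space as well.

\begin{theorem}\label{tm:diamond}
Assume $\diamondsuit(\kappa^+)$. If $X$ is an initially $\kappa$-compact
regular space with $|X|\le\kappa^+$, then every non-isolated point of $X$
is discretely touchable.
\end{theorem}

\begin{proof}
Suppose that $p\in X$ is non-isolated and discretely untouchable. By
Proposition \ref{pr:lower} we have $\psi(p,X)>\kappa$. So $|X|=\kappa^+$,
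and we may identify the set $X\setm\{p\}$ with $\kappa^+$. For
$\beta<\kappa^+$ choose a closed neighbourhood $N_\beta$ of $p$ with
$\beta\notin N_\beta$, and put $F_\alpha=\bigcap_{\beta<\alpha}N_\beta$,
with $F_0=X$. These closed sets decrease, and
$F_\alpha\cap\alpha=\emptyset$. Since $\psi(p,X)>\kappa$, every
neighbourhood of $p$ meets $F_\alpha\setm\{p\}$.

We shall use the following observation twice. Let $\Gamma\subs\kappa^+$,
and let $y_\alpha\in F_\alpha\setm\{p\}$ for $\alpha\in\Gamma$ be such
that $y_\alpha<\alpha'$ whenever $\alpha<\alpha'$ are in $\Gamma$. Then
$p$ is not in the closure of $\{y_\alpha:\alpha\in\Gamma\}$. Indeed, this
set is right separated: if $\alpha'$ is the successor of $\alpha$ in
$\Gamma$, then the open set $X\setm F_{\alpha'}$ contains $y_\alpha$ and
none of the later points.

Let $\langle A_\alpha:\alpha<\kappa^+\rangle$ be a
$\diamondsuit(\kappa^+)$-sequence, and let $I$ be the set of those
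$\alpha$ for which $\overline{A_\alpha}\cap F_\alpha$ contains a point
other than $p$. For $\alpha\in I$ choose such a point $y_\alpha$. Let $C$
be the club of all $\alpha'<\kappa^+$ such that $y_\alpha<\alpha'$ for
every $\alpha\in I\cap\alpha'$. By the observation and regularity, $p$
has a closed neighbourhood $U$ that misses
$\{y_\alpha:\alpha\in I\cap C\}$.

For each $\beta<\kappa^+$ pick $g(\beta)\in(U\cap F_\beta)\setm\{p\}$,
and let $C'$ be the club of ordinals closed under $g$. There is a limit
ordinal $\alpha\in C$ with $\sup(C'\cap\alpha)=\alpha$ and
$A_\alpha=U\cap\alpha$. The set $G=\{g(\beta):\beta\in C'\cap\alpha\}$ is
included in $A_\alpha$, and $p\notin\overline G$ by the observation. The
closed sets $\overline G\cap F_\beta$, $\beta<\alpha$, are non-empty and
decreasing. By initial $\kappa$-compactness their intersection
$\overline G\cap F_\alpha$ is non-empty. Hence $\alpha\in I\cap C$, and
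$y_\alpha\in\overline{A_\alpha}\subs U$. This contradicts the choice of
$U$.
\end{proof}

By a theorem of Shelah \cite{Sh922}, $2^\kappa=\kappa^+$ implies
$\diamondsuit(\kappa^+)$ when $\kappa$ is uncountable. So under GCH, for
every uncountable $\kappa$, the space of Corollary \ref{co:main} has both
the least possible character at $p$ and the least possible cardinality.
For $\kappa=\omega$ our results give the following information on Problem
2 of \cite{JS}. By an \emph{example} we mean here a regular space with a
discretely untouchable non-isolated point.

\begin{corollary}\label{co:size}
\begin{enumerate}[(i)]
\item For $\theta\ge\omega_2$, there is a countably compact example of
cardinality $\theta$ if and only if $\theta\ge\mathfrak c$.
\item There is an $\omega$-bounded example of every cardinality
$\theta\ge2^{\omega_1}$.
\item If CH fails or $\diamondsuit$ holds, then there is no countably
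compact example of cardinality $\omega_1$.
\end{enumerate}
In particular, the least cardinality of a countably compact example is
$\mathfrak c$ if CH fails, and $\omega_2$ if $\diamondsuit$ holds.
\end{corollary}

\begin{proof}
As noted in \cite{JS}, a countably compact example has at least
$\mathfrak c$ points. Indeed, it is not scattered, so it has a non-empty
closed subspace without isolated points. In this subspace we can build a
Cantor scheme of closed sets, each branch of which has non-empty
intersection. This and Theorem \ref{tm:diamond} give (iii) and the
necessity in (i). For the rest, take the topological sum of the compact
ordinal space $\theta+1$ with the space of Proposition \ref{pr:size} or
of Corollary \ref{co:main}.
\end{proof}

Thus there is an $\omega$-bounded example of size $\omega_2$ whenever
$2^{\omega_1}=\omega_2$. This particular consequence can also be derived
from \cite{RZ1} and \cite{Sh1027}. We were not able to decide the
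following two remaining questions.

\begin{problem}
Is it consistent that there is a countably compact example of cardinality
$\omega_1$? In a model for this, CH must hold and $\diamondsuit$ must
fail.
\end{problem}

\begin{problem}
Is there, in ZFC, an $\omega$-bounded example of cardinality
$\mathfrak c\cdot\omega_2$?
\end{problem}

\end{document}
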